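\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{On the Reverse continued fraction algorithm\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Reverse algorithm of Arnoux and Labbé from three to any number $d$ of coordinates. The extension is symmetric and ergodic, and its invariant density is $\prod_{i}(1-x_i)^{-1}$. We give an explicit version with countably many branches, and we show by a scissors congruence argument that finitely many nonnegative integer matrices suffice for every $d$. We also prove that the fractal invariant domains which Arnoux and Labbé observed for the Jacobi--Perron and Arnoux--Rauzy--Poincaré algorithms have measure zero.
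\end{abstract}

\section{Introduction}

The metric theory of a continued fraction algorithm starts from its Gauss measure, the invariant measure equivalent to Lebesgue measure. In several dimensions its density is seldom known. One source of formulas is the method of Arnoux and Nogueira \cite{AN}, which is close to the dual algorithms of Schweiger \cite{Sch}. One writes the algorithm as a piecewise linear map $F(x)=M^{-1}x$ and looks for a cone of positive measure on which $\widetilde F(x,a)=(M^{-1}x,M^\top a)$ is a bijection. The density is then the volume of a slice of this cone.

Arnoux and Labbé \cite{AL} did this for the Reverse algorithm on $\R_+^3$. It completes the Arnoux--Rauzy algorithm, which is defined only when one coordinate exceeds the sum of the others, and its density is $1/((1-x)(1-y)(1-z))$. They left two problems. First, for $d\ge4$ the region where the Arnoux--Rauzy algorithm is undefined is not a simplex, and their construction does not apply. Second, for the Jacobi--Perron and Arnoux--Rauzy--Poincaré algorithms their experiments show a fractal invariant set, whose measure they could not decide.

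Since then, Ito, Langeveld and Thuswaldner \cite{ILT} have proved that the Reverse algorithm on $\R^3_+$ is ergodic and exponentially convergent, and have stressed the interest of a generalization to higher dimensions. Mercat \cite{Mer} and Siukaev \cite{Siu} have given procedures which search for the invariant domain of a given algorithm. To our knowledge both problems have remained open.

In this paper we solve them. For every $d\ge3$ we construct symmetric completions of the Arnoux--Rauzy algorithm on $\R^d_+$ whose natural extension is a product of two simplicial cones, and for which the finite measure of density
\[
\frac1{(1-x_1)(1-x_2)\cdots(1-x_d)}
\]
is invariant and ergodic. One is given by a closed formula and is the Reverse algorithm when $d=3$ (Theorem~\ref{th:reverse}). Another has finitely many branches (Theorem~\ref{th:finite}). We then show that no domain of positive measure exists for the Jacobi--Perron algorithm on $d\geq 3$ coordinates, nor for the Arnoux--Rauzy--Poincaré algorithm (Theorems~\ref{th:jp} and~\ref{th:arp}).

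Section~\ref{sec:octa} treats $d=4$ as an example, and Section~\ref{sec:constructing} gives the general criterion. We apply it to the explicit algorithm in Section~\ref{sec:reverse} and to the finite one in Section~\ref{sec:finite}. Ergodicity is proved in Section~\ref{sec:ergodic}. Section~\ref{sec:null} deals with the fractal domains, and Section~\ref{sec:remarks} lists what remains open.

\section{The octahedron}\label{sec:octa}

We use the following notation for all $d\ge3$. Let $\Lambda=\R^d_+$, $|x|=\sum_ix_i$ and $\Delta=\{x\in\Lambda:|x|=1\}$. We identify a cone with its trace on the hyperplane $|x|=1$. Partitions, disjointness and bijections are understood up to null sets.

The Arnoux--Rauzy matrix $A_i$ is the identity matrix with its $i$-th row filled with ones. The \emph{corners} $A_i\Lambda=\{x\in\Lambda:2x_i\ge|x|\}$ and the cone
\[
H=\{x\in\Lambda: 2x_i\le|x|\text{ for all }i\}
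\]
form a partition of $\Lambda$. Let $V$ be the matrix with $0$ on the diagonal and $1$ elsewhere, so that $(Vx)_i=|x|-x_i$, and put $\Lambda^*=V\Lambda$. For $d=3$ this is the cone of triples satisfying the triangle inequalities.

For $d=4$, $H$ is an octahedron. We cut it into the eight pyramids joining its center to its faces. Up to permutations of the coordinates, these are $B\Lambda$ and $B'\Lambda$, where
\[
B=\begin{pmatrix}\frac13&1&1&1\\ \frac13&1&0&0\\ \frac13&0&1&0\\ \frac13&0&0&1\end{pmatrix},\qquad
B'=\begin{pmatrix}0&1&1&\frac23\\1&0&1&\frac23\\1&1&0&\frac23\\0&0&0&\frac23\end{pmatrix}.
\]
Each has four conjugates under permutations. With the $A_i$, we get twelve matrices $M$ whose cones $M\Lambda$ partition $\Lambda$, and we set $F=M^{-1}$ on $M\Lambda$. The columns have been scaled so that
\[
VB=\begin{pmatrix}1&1&1&1\\1&1&2&2\\1&2&1&2\\1&2&2&1\end{pmatrix}
\quad\text{and}\quad
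VB'=\begin{pmatrix}2&1&1&2\\1&2&1&2\\1&1&2&2\\2&2&2&2\end{pmatrix}
\]
are symmetric, as is $VA_i$. Hence $M^\top\Lambda^*=VM\Lambda$, and these twelve cones partition $\Lambda^*$. So $\widetilde F$ is a bijection of $\Lambda\times\Lambda^*$. As we show next, this gives the density $\prod_{i=1}^4(1-x_i)^{-1}$.

\section{Constructing the measure from the adjoint matrices}\label{sec:constructing}

The \emph{adjoint} of a matrix $M$ is $M^*=V^{-1}M^\top V$. Thus $M^*=M$ exactly when $VM$ is symmetric. (Self-duality of continued fraction algorithms is studied in \cite{Ito}.)

\begin{definition}
A \emph{completion} is given by a finite or countable partition of $\Lambda$ into convex polyhedral cones $X_j$ and by invertible nonnegative rational matrices $M_j$ with $Y_j=M_j^{-1}X_j\subset\Lambda$, where the pairs $(X_j,M_j)$ include the $(A_i\Lambda,A_i)$. We put $F=M_j^{-1}$ on $X_j$, and $f(x)=F(x)/|F(x)|$ on $\Delta$.

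The branch $j$ is \emph{full} if $Y_j=\Lambda$. The completion is \emph{symmetric} if $F$ commutes with the permutations of coordinates. It has the \emph{tiling property} if the sets $Y_j\times M_j^*\Lambda$ form a partition of $\Lambda\times\Lambda$.
\end{definition}

Let $\delta(x)=\prod_i(Vx)_i^{-1}$, which equals $\prod_i(1-x_i)^{-1}$ on $\Delta$, and let $\mu=\delta(x)\,dx$. The following is the method of \cite{AN,AL} in our setting.

\begin{proposition}\label{prop:tiling}
If a completion has the tiling property, then $\widetilde F$ is a bijection of $\Lambda\times\Lambda^*$, the measure $\mu$ on $\Delta$ is finite and $f$-invariant, and almost every orbit visits $H$.
\end{proposition}

\begin{proof}
The map $\widetilde F$ sends $X_j\times\Lambda^*$ onto $Y_j\times VM_j^*\Lambda$, which gives the first claim. We have $\delta(y)=\int_\Lambda e^{-\langle y,Vz\rangle}dz$, and the same integral over $M_j^*\Lambda$ equals $|\det M_j|\,\delta(M_jy)$. Hence, for almost every $y$,
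\[
\delta(y)=\sum_{j:\,y\in Y_j}|\det M_j|\,\delta(M_jy).
\]
Since $\delta$ is homogeneous of degree $-d$, and $y\mapsto My/|My|$ has jacobian $|\det M|/|My|^d$ on $\Delta$, this says that $\mu$ is invariant. Where $x_1$ is the largest coordinate we have $\delta(x)\le2^{d-1}/(1-x_1)$, which is integrable on $\Delta$ because $d\ge3$.

The set $R$ of points which never visit $H$ satisfies $R\subset f^{-1}R$, so $f^{-1}R\setminus R$ is null. By the tiling property almost every point has a preimage in $H$. Hence $R$ is null (a known fact, see \cite{AS}).
\end{proof}

We now describe a family of self-adjoint matrices. Let $c$ be a rational vector with all $c_i<1$ and $\kappa=1-|c|\ne0$. Denote by $\Lambda(c)$ the cone over the simplex $c+\kappa\Delta$, and define $M_c$ by its columns
\[
M_ce_i=\frac{1-c_i}{|\kappa|}\,(c+\kappa e_i).
\]

\begin{lemma}\label{lem:homothetic}
We have $M_c\Lambda=\Lambda(c)$ and $M_c^*=M_c$. For $x\in\Lambda(c)$ with $|x|=1$, the $i$-th coordinate of $M_c^{-1}x$ is the absolute value of $(x_i-c_i)/(1-c_i)$.
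\end{lemma}

\begin{proof}
The entry $(j,i)$ of $VM_c$ is $(1-c_i)(1-c_j-\kappa\delta_{ij})/|\kappa|$, which is symmetric in $i$ and $j$. The other claims follow by writing $x=c+\kappa t$ with $t\in\Delta$.
\end{proof}

For example, $M_{e_i/2}=A_i$. For $d=3$ and $c=(\frac12,\frac12,\frac12)$ we get the fourth matrix of the Reverse algorithm.

We shall also use logarithmic coordinates on the open cone $L=\{x:(Vx)_i>0\text{ for all }i\}$, which contains $H\setminus\{0\}$ and the interior of $\Lambda$. Put $u=Vx$ and $\xi=(\log u_i)_i\in\R^d/\R(1,\dots,1)$, with the norm $\max_i\xi_i-\min_i\xi_i$. The corresponding distance is the Hilbert metric of $L$, and $\mu$ becomes Lebesgue measure in $\xi$, up to a constant factor. We record three facts.
\begin{itemize}
\item[(a)] In the coordinates $u$, a matrix $M$ acts by $VMV^{-1}=(M^*)^\top$.
\item[(b)] Put $G=VM$, so that $VM^*=G^\top$. The simplex $M\Lambda$ lies in $L$ if and only if $M^*\Lambda$ does. Both then have the same Hilbert diameter, namely $\max\log\frac{G_{ik}G_{jl}}{G_{il}G_{jk}}$.
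\item[(c)] If $t$ is a positive diagonal matrix, replacing $M$ by $Mt$ does not change $M\Lambda$, and translates $M^*\Lambda$ by $\log t$ in the coordinates $\xi$.
\end{itemize}

\section{The Reverse algorithm in dimension $d$}\label{sec:reverse}

Let $x\in\Delta$ have no dyadic coordinate. The sum of fractional parts $k_n=\sum_i\{2^nx_i\}$ is an integer between $1$ and $d-1$. Let $n=n(x)$ be the least $n\ge1$ with $k_n\in\{1,d-1\}$. We define the \emph{Reverse algorithm in dimension $d$} by homogeneity and by
\begin{equation}\label{eq:reverse}
F(x)_i=\frac{\{2^nx_i\}}{2^n-\lfloor2^nx_i\rfloor}\quad\text{if }k_n=1,
\qquad
F(x)_i=\frac{1-\{2^nx_i\}}{2^n-\lceil2^nx_i\rceil}\quad\text{if }k_n=d-1.
\end{equation}
The case $n=1$, $k_1=1$ is the Arnoux--Rauzy step. For $d=3$ we always have $n=1$, and \eqref{eq:reverse} is the algorithm of \cite{AL}.

\begin{lemma}
The integer $n(x)$ is finite for almost every $x$.
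\end{lemma}

\begin{proof}
Call \emph{cell of level $n$} a subset of $\Delta$ on which the integers $\lfloor2^nx_i\rfloor$ are fixed. It is a homothetic copy of $\{t\in[0,1)^d:|t|=k\}$, where $k=k_n$. Fix $r$ with $2^r\ge d-1$. Then $2^rk-1\le d(2^r-1)$, so some vector of $\{0,\dots,2^r-1\}^d$ has sum $2^rk-1$. Hence each cell of level $n$ contains a cell of level $n+r$ with $k_{n+r}=1$. The ratio of their volumes is bounded below by a positive constant, so the measure of $\{n(x)>n\}$ decreases exponentially.
\end{proof}

\begin{theorem}\label{th:reverse}
For every $d\ge3$, formula \eqref{eq:reverse} defines a symmetric completion whose branches are all full. The map $\widetilde F$ is a bijection of $\Lambda\times\Lambda^*$, and $f$ has the integrable invariant density $\prod_{i=1}^d(1-x_i)^{-1}$.
\end{theorem}

\begin{proof}
The function $n(\cdot)$ is constant on the cell of level $n(x)$ containing $x$, so these cells partition $\Delta$. Such a cell is $\Lambda(c)$, with $c=2^{-n}\lfloor2^nx\rfloor$ and $\kappa=2^{-n}$ if $k_n=1$, and with $c=2^{-n}\lceil2^nx\rceil$ and $\kappa=-2^{-n}$ if $k_n=d-1$. In the first case clearly $c_i<1$. In the second case $k_1\neq1$, so all $x_i<\frac12$ and $c_i\le\frac12$. By Lemma~\ref{lem:homothetic}, $F=M_c^{-1}$ on this cell and $M_c^*\Lambda=\Lambda(c)$. The tiling property follows, and Proposition~\ref{prop:tiling} applies. Symmetry is clear from \eqref{eq:reverse}.
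\end{proof}

\section{A completion with finitely many branches}\label{sec:finite}

We now remove the need for infinitely many branches. The tiling property asks us to cut $H\times\Lambda$ into pieces and to reassemble them as $\Lambda\times H$. This is a scissors congruence problem, related to that for pairs of simplices in \cite{BGSV}. As in the Euclidean theory \cite{Jes}, we shall use prisms and a cancellation lemma.

\subsection{Polytopes}

In this section a \emph{polytope} is a finite union of rational polyhedral cones contained in $L\cup\{0\}$. Let $\Gamma$ be the group of linear maps which permute the coordinates $u_i$ and multiply them by positive rationals. It preserves $\mu$ and contains the permutations of the $x_i$. By (a), it is the set of rational matrices $g$ with $g^*\Lambda=\Lambda$.

For finite disjoint unions of polytopes, write $X\sim Y$ if $X$ can be cut into finitely many polytopes which, moved by elements of $\Gamma$, form a partition of $Y$. Let $\cP$ be the Grothendieck group of the resulting monoid, and let $[X]$ be the class of $X$. By taking common refinements, we see that $X\mapsto[X]$ respects linear relations between indicator functions.

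A \emph{box} is a polytope defined by $\alpha_i\le\xi_i\le\beta_i$ for $2\le i\le d$, where we normalize $\xi_i=\log(u_i/u_1)$. A \emph{grid} is the tiling by cubes of side $\log\rho$, for a rational $\rho>1$. Its cubes are translates of one another under $\Gamma$.

The first lemma is Zylev's \cite{Zyl}. We recall the proof, since our group is not the usual one.

\begin{lemma}\label{lem:zylev}
If $[X]=[Y]$ and $\mu(X)>0$, then $X\sim Y$.
\end{lemma}

\begin{proof}
There is an equidecomposition $\varphi:X\sqcup Z\to Y\sqcup Z$ for some $Z$. We may cut $Z$ into small parts and cancel them one at a time, so we assume $\mu(Z)<\mu(X)/2$. Then $X\cap\varphi^{-1}Y$ has larger measure than $Z$. Using a fine grid, we find in it a polytope $Z_1\sim Z$. Then
$X\sim(X\setminus Z_1)\sqcup Z\sim(Y\setminus\varphi Z_1)\sqcup Z\sim Y$.
\end{proof}

Let $E_1$ replace $u_1$ by $u_1+u_2$, and let $E_2$ replace $u_2$ by $u_1+u_2$, the other $u_i$ being unchanged. The \emph{defect} of a polytope $X$ is
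\[
\df X=[E_1X]+[E_2X]-[X].
\]
It is additive in $X$. Let $\cN$ be the subgroup of $\cP$ generated by all defects. The next lemma is the key point: any element of $\cN$ can be produced in an arbitrarily small volume.

\begin{lemma}\label{lem:defect}
Let $\eta\in\cN$ and $\varepsilon>0$. For every fine enough grid we can write $\eta=\sum_l\df Z_l$, where each $Z_l$ is a polytope contained in a cube $Q_l$ of the grid, and $\sum_l\mu(Q_l)<\varepsilon$.
\end{lemma}

\begin{proof}
We first show that a box $X=[\alpha,\beta]\times X'$ has defect $0$. Here $[\alpha,\beta]$ is the range of $\xi_2$. Put $h(s)=\log(1+e^s)$ and $I=[\alpha-h(\alpha),\beta-h(\beta)]$. Then $E_2X=[h(\alpha),h(\beta)]\times X'$, and
\[
E_1X=\{\xi:\ \xi_2\in I,\ (\xi_3,\dots,\xi_d)\in X'+\log(1-e^{\xi_2})\,(1,\dots,1)\}.
\]
Both $E_1X$ and $I\times X'$ are bounded fundamental domains for the action on $I\times\R^{d-2}$ of the lattice spanned by the edges of $X'$. This lattice lies in $\Gamma$, so $E_1X\sim I\times X'$. The lengths of $I$ and $[h(\alpha),h(\beta)]$ add up to $\beta-\alpha$. Hence $\df X=0$.

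For any polytope $X$ it follows that
\[
\df X=\sum_Q\df(Q\cap X),\qquad-\df X=\sum_Q\df(Q\setminus X),
\]
where $Q$ runs over the cubes which meet the boundary of $X$. Their total volume tends to $0$ with the mesh, and $\eta$ is a finite sum of terms $\pm\df X$.
\end{proof}

\subsection{Splitting a simplex}

Let $Y\subset\Lambda$ be a finite union of rational polyhedral cones, and let $S\subset L\cup\{0\}$ be a rational simplicial cone. Choose a rational $M$ with $M^*\Lambda=S$, and put
\[
[Y,S]=[MY]\in\cP.
\]
By (b), $MY$ is a polytope. The matrix $M$ is unique up to left multiplication by $\Gamma$, so $[Y,S]$ is well defined, and it is additive in $Y$.

The cones $S'=(E_1M)^*\Lambda$ and $S''=(E_2M)^*\Lambda$ are obtained by splitting $S$ in two at the point $M^*(e_1+e_2)$ of one of its edges. We have
\begin{equation}\label{eq:split}
[Y,S']+[Y,S'']-[Y,S]=\df(MY).
\end{equation}
Every splitting of $S$ at a rational point of an edge arises in this way, for a suitable $M$. So the following lemma applies to $S\mapsto[Y,S]\bmod\cN$. It is a rational form of a theorem of Ludwig and Reitzner \cite{LR}.

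\begin{lemma}\label{lem:valuation}
Let $\nu$ be a function, with values in an abelian group, on the rational $n$-simplices contained in a convex subset of $\R^n$. Suppose that $\nu$ is additive when a simplex is split at a rational point of an edge. If $\sum_jn_j\one_{S_j}=0$ almost everywhere, with $n_j\in\Z$, then $\sum_jn_j\nu(S_j)=0$.
\end{lemma}

\begin{proof}
All points below are rational, and $S[v\to z]$ is $S$ with its vertex $v$ replaced by $z$.

If $z$ is interior to a face $v_0\dots v_k$ of $S$, then $\nu(S)=\sum_{i\le k}\nu(S[v_i\to z])$. We prove this by induction on $k$, the case $k=1$ being the hypothesis. The point $z$ lies between $v_0$ and a point $z'$ interior to $v_1\dots v_k$. Subdivide $S$ at $z'$, and split each piece at $z$. This gives the $S[v_i\to z]$ and the $S[v_0\to z,v_i\to z']$ for $i\ge1$. The latter form the subdivision of $S[v_0\to z]$ at $z'$, which proves the claim.

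Next take $n+2$ points $w_i$ spanning $\R^n$, with affine dependence $\sum\lambda_iw_i=0$, and let $T_i$ be the simplex omitting $w_i$. The convex hulls of $\{w_i:\lambda_i>0\}$ and $\{w_i:\lambda_i<0\}$ meet at a point $z$. Subdividing at $z$ the $T_i$ with $\lambda_i>0$, or those with $\lambda_i<0$, gives the same simplices. So $\sum_{\lambda_i>0}\nu(T_i)=\sum_{\lambda_i<0}\nu(T_i)$. For a fixed point $o$ of the convex set, this gives
\[
\nu(S)=\sum_\Phi\epsilon(S,\Phi)\,\nu(\operatorname{conv}(o,\Phi)).
\]
Here $\Phi$ runs over the facets of $S$ whose hyperplane avoids $o$, and $\epsilon$ is $1$ or $-1$ according as $o$ and $S$ lie on the same side of it or not.

We conclude by induction on $n$, the case $n=0$ being trivial. For each hyperplane $\Pi\not\ni o$, the function $\sum_j\sum_{\Phi\subset\Pi}n_j\epsilon(S_j,\Phi)\one_\Phi$ is the jump of $\sum n_j\one_{S_j}$ across $\Pi$, so it vanishes almost everywhere on $\Pi$. Apply the induction hypothesis to $\Phi\mapsto\nu(\operatorname{conv}(o,\Phi))$, and sum over $\Pi$.
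\end{proof}

\subsection{The construction}

\begin{theorem}\label{th:finite}
For every $d\ge3$ there is a symmetric completion with finitely many branches and nonnegative integer matrices, such that $\widetilde F$ is a bijection of $\Lambda\times\Lambda^*$ and $f$ has the invariant density $\prod_{i=1}^d(1-x_i)^{-1}$.
\end{theorem}

\begin{proof}
Let $\widehat C=\{x_1\ge\dots\ge x_d\}$ and $C=\widehat C\cap\Lambda$. Fix two disjoint closed balls $R_1,R_2$ in the interior of $H\cap C$, of $\ell^1$-diameter at most $1$. Let $m$ be a large integer. Implied constants do not depend on $m$.

\emph{Step 1: some full branches.} We first take the matrices $M_c$ with $c\in\frac1m\Z^d$, $|c|=1-\frac1m$ and $\Lambda(c)\subset R_1$. Their simplices are disjoint, and their number is of order $m^{d-1}$. They will serve for ergodicity.

Next, cut the collar $\{x\in H\cap C\cap\Delta:x_d\le1/m\}$ by the hyperplanes $x_i\in\frac1m\Z$ and triangulate. This gives $O(m^{d-2})$ rational simplices $M\Lambda$ of diameter $O(1/m)$. By (b), the simplices $M^*\Lambda$ also have Hilbert diameter $O(1/m)$. For any fixed $K$, the number of disjoint cubes of side $K/m$ that fit in $R_2$ is of order $m^{d-1}$. So by (c) we can rescale the columns of these $M$ by rationals in such a way that the $M^*\Lambda$ are disjoint and lie in $R_2$.

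Let $\cB$ be the set of conjugates of all these matrices under permutations. The cones $M\Lambda$, $M\in\cB$, are disjoint subsets of $H$, and so are the cones $M^*\Lambda$. Let $H'$ and $H''$ be the closures of the respective complements in $H$. Both are invariant under permutations, and $H'$ is compact in the interior of $\Delta$.

Triangulate $H''$ into rational simplices $S_1,\dots,S_r$. We take them of $\ell^1$-diameter at most $1$, and of Hilbert diameter less than the distance from $H'$ to $L\setminus\Lambda$.

\emph{Step 2: the class $\eta=[H'\cap C]-\sum_k[C,S_k]$ belongs to $\cN$.} For $J\subset\{1,\dots,d\}$, let $c^J$ have coordinates $0$ on $J$ and $\frac12$ elsewhere. Expanding $\prod_i(\one_{x_i\le1/2}-\one_{x_i\le0})$ on the hyperplane $|x|=1$ gives
\[
\one_H=\sum_{\#J\le d-3}(-1)^{\#J}\one_{\Lambda(c^J)}
\]
almost everywhere. These simplices lie in $L$, since $u_i\ge\frac12$ on them. Consider the family formed by the $M_{c^J}$, with signs $\epsilon_M=(-1)^{\#J}$, and by the $M\in\cB$, with signs $\epsilon_M=-1$. It is invariant under conjugation by permutations. Since $M_{c^J}$ is self-adjoint,
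\[
\sum_M\epsilon_M\one_{M\Lambda}=\one_{H'},\qquad\sum_M\epsilon_M\one_{M^*\Lambda}=\one_{H''}=\sum_k\one_{S_k}.
\]
By Lemma~\ref{lem:valuation}, $\sum_k[C,S_k]\equiv\sum_M\epsilon_M[MC]$ modulo $\cN$. Now cut $MC$ along the chambers $\sigma\widehat C$, and then replace $M$ by $\sigma M\sigma^{-1}$:
\[
\sum_M\epsilon_M[MC]=\sum_{M,\sigma}\epsilon_M[\sigma^{-1}MC\cap\widehat C]
=\sum_{M,\sigma}\epsilon_M[M\sigma^{-1}C\cap\widehat C]
=\sum_M\epsilon_M[M\Lambda\cap\widehat C]=[H'\cap C].
\]

\emph{Step 3: absorbing $\eta$.} Fix a rational $M$ with $M^*\Lambda=S_1$. Write $\eta=\sum_l\df Z_l$ as in Lemma~\ref{lem:defect}, with $\varepsilon=\mu(MC)/2$. If the grid is fine enough, there are translations $t_l\in\Gamma$ such that the cubes $t_lQ_l$ are disjoint and lie in $MC$. The sets $W_l=M^{-1}t_lZ_l$ are then disjoint subsets of $C$. The matrix $t_l^{-1}M$ maps $W_l$ onto $Z_l$, and its adjoint maps $\Lambda$ onto $S_1$.

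Start from the partition of $C\times H''$ into the sets $C\times S_k$. Over each $W_l$, split $S_1$ in two as in \eqref{eq:split}, using the matrix $t_l^{-1}M$. We obtain a finite partition of $C\times H''$ into products $Y\times S$, with
\[
\sum[Y,S]=\sum_k[C,S_k]+\sum_l\df Z_l=[H'\cap C].
\]

\emph{Step 4: conclusion.} By Lemma~\ref{lem:zylev}, this equality comes from an equidecomposition. So we may cut the sets $Y$ further, into convex cones, and multiply the matrices on the left by elements of $\Gamma$, to get finitely many pairs $(Y_j,M_j)$ with two properties: the $Y_j\times M_j^*\Lambda$ partition $C\times H''$, and the $X_j=M_jY_j$ partition $H'\cap C$.

The simplex $M_j^*\Lambda$ lies in some $S_k$, and $M_j\Lambda$ meets $H'$. By (b) and the choice of the $S_k$, we get $M_j\Lambda\subset\Lambda$. So $M_j$ is nonnegative.

Take as branches all the $(\sigma X_j,\sigma M_j\sigma^{-1})$, the $(M\Lambda,M)$ for $M\in\cB$, and the Arnoux--Rauzy branches. This is a finite symmetric completion with the tiling property. Multiplying the matrices on $H$ by a common denominator changes neither $f$ nor this property. Proposition~\ref{prop:tiling} ends the proof.
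\end{proof}

\section{Ergodicity}\label{sec:ergodic}

The completions of Sections~\ref{sec:octa}, \ref{sec:reverse} and~\ref{sec:finite} have only finitely many branches which are not full. Moreover, in each of them every simplex $M_j^*\Lambda\cap\Delta$ has $\ell^1$-diameter at most $1$. Let $F$ be one of them.

Let $g$ be the first return map of $f$ to $H$. Its inverse branches are given by the matrices $M=M_jA_w$, where $X_j\subset H$ and $A_w$ is a possibly empty product of Arnoux--Rauzy matrices. We work in the coordinates $\xi$. The jacobian of $M$ is then $p_M(y)=|\det M|\,\delta(My)/\delta(y)$.

\begin{lemma}\label{lem:contraction}
At every point of $H$, the derivative of $M=M_jA_w$ has norm at most $\frac34$, and that of $\log p_M$ has norm at most $d$.
\end{lemma}

\begin{proof}
Let $b_i\in\Delta$ be proportional to $M^*e_i$. By (a), the derivative of $M$ is the stochastic matrix $\pi_{ik}=b_{ik}u_k/\langle b_i,u\rangle$. The simplex $M^*\Lambda$ is either $M_j^*\Lambda$ or a subset of a corner, so its $\ell^1$-diameter is at most $1$. That is, $\sum_k\min(b_{ik},b_{lk})\ge\frac12$ for all $i,l$.

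On $H\cap\Delta$ we have $\frac12\le u_k\le1$, so $\pi_{ik}\ge b_{ik}/2$. Any two rows of $\pi$ thus have common mass at least $\frac14$, which gives the first bound. The derivative of $\log p_M$ along $h$ is $\sum_i(h_i-(\pi h)_i)$, which gives the second.
\end{proof}

\begin{theorem}\label{th:ergodic}
The measure $\mu$ is ergodic for the algorithm of Section~\ref{sec:octa}, for that of Theorem~\ref{th:reverse}, and for that of Theorem~\ref{th:finite} if $m$ is chosen large enough. It is therefore, up to a factor, their only finite absolutely continuous invariant measure.
\end{theorem}

\begin{proof}
Let $\phi$ be the indicator function of an invariant set. By Proposition~\ref{prop:tiling}, it suffices to prove that $\phi$ is constant on the interior $H^\circ$ of $H$. The transfer operator of $g$ with respect to $\mu$ is
\[
\mathcal L\psi=\sum_{j,w}p_{M_jA_w}\cdot(\one_{X_j}\psi)\circ M_jA_w.
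\]
It is positive, contracts $L^1$, and fixes both $1$ and $\phi$. If $0\le\psi\le1$ is smooth and close to $\phi$ in $L^1$, then all the $\mathcal L^n\psi$ are at least as close to $\phi$. We shall bound their regularity, in the manner of Lasota and Yorke \cite{LY}.

Suppose first that all branches are full. Lemma~\ref{lem:contraction} gives $\|D\mathcal L\psi\|_\infty\le\frac34\|D\psi\|_\infty+d\|\psi\|_\infty$ on $H^\circ$. So $\phi$ is an $L^1$-limit of functions whose derivatives are uniformly bounded. It is thus continuous on the connected set $H^\circ$, hence constant.

For the algorithm of Theorem~\ref{th:finite}, we use the total variation $\Var\psi=|D\psi|(H^\circ)$. By Lemma~\ref{lem:contraction} and a change of variables, if $h$ has bounded variation and $M=M_jA_w$, then
\[
\Var(p_M\cdot h\circ M)\le\tfrac34|Dh|(MH^\circ)+d\int_{MH^\circ}|h|\,d\mu.
\]
Take $h=\one_{X_j}\psi$. For fixed $j$, the open sets $M_jA_wH^\circ$ are pairwise disjoint. If the branch is full, they lie in $X_j^\circ$. If it is not, we use that the total mass of $|Dh|$ is at most $|D\psi|(X_j^\circ)+\|\psi\|_\infty\Per X_j$, where the perimeter $\Per X_j$ is finite. Summing over $w$ and $j$, we find a constant $K$ such that
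\[
\Var\mathcal L\psi\le\tfrac34\Var\psi+K\|\psi\|_\infty.
\]
By iteration and lower semicontinuity, $\Var\phi\le4K<\infty$.

Now consider the full branches $M_c$ with $\Lambda(c)\subset R_1$. They satisfy $\phi\circ M_c=\phi$. On $\Delta$, $M_c$ is the projective map of the diagonal matrix $(1-c_i)_i$, whose entries lie in $[\frac12,1]$, followed by a homothety of ratio $1/m$. Also, $x\mapsto\xi$ is bi-Lipschitz on $H$. Hence $|D\phi|(M_cH^\circ)\ge\gamma\,m^{-(d-2)}\Var\phi$, with $\gamma>0$ depending only on $d$. The sets $M_cH^\circ$ are disjoint subsets of $H^\circ$, and their number is of order $m^{d-1}$. So $\Var\phi\ge\gamma'm\Var\phi$, with $\gamma'>0$ independent of $m$. If $m>1/\gamma'$, then $\Var\phi=0$.
\end{proof}

\begin{remark}
Consider a cylinder of $g$ of length $n$. Its image under $g^n$ is a convex subset of $H$, so by Lemma~\ref{lem:contraction} the cylinder has diameter $O((3/4)^n)$. Let $M$ be the corresponding product of matrices. At a point of that image, the rows of the derivative $\pi$ of $M$ differ by $O((3/4)^n)$, hence so do the vertices $b_i$ of $M^*\Lambda$. Thus, almost everywhere, the future digits determine the direction of $x$ and the past digits that of $a$. The projectivization of $\widetilde F$ is therefore the natural extension of $f$.
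\end{remark}

\section{Algorithms without a domain of positive measure}\label{sec:null}

Let $\widetilde f$ be the map induced by $\widetilde F$ on pairs of directions. Each of its branches preserves the measure $\omega=\langle x,a\rangle^{-d}dx\,da$, written in affine charts. We call \emph{domain} a measurable set $D$ of positive measure, with $a\in\R^d_+$, such that $\widetilde f(D)\subset D$ and $\widetilde f$ is one-to-one almost everywhere on $D$. The method of \cite{AN,AL} requires such a set.

\begin{lemma}\label{lem:attractor}
Suppose that $\widetilde f(O)\subset O$, that $\omega(O)<\infty$, and that almost every orbit enters $O$. Let $K=\bigcap_n\widetilde f^n(O)$, with fibers $K_x$. If there is a domain, then $\omega(K)>0$. Moreover, for almost every $y$, the sets $M^\top K_{My}$ associated with the preimages $My$ of $y$ are disjoint subsets of $K_y$, up to null sets.
\end{lemma}

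\begin{proof}
For a set $Z$ of finite measure, $\omega(\widetilde fZ)\le\omega(Z)$, with equality if and only if $\widetilde f$ is almost everywhere one-to-one on $Z$. Put $O_n=\widetilde f^n(O)$. Then $\widetilde fK\subset K$, and
\[
\omega(K)\le\omega(O_{n+1})\le\omega(\widetilde fK)+\omega(O_n\setminus K).
\]
Letting $n\to\infty$, we see that $\widetilde f$ is almost everywhere one-to-one on $K$, which is the second claim. If $D$ is a domain, then $D\cap O$ has positive finite measure and contains its image, which has the same measure. So $D\cap O\subset K$ up to a null set.
\end{proof}

\subsection{The Jacobi--Perron algorithm}

Let $n=d-1\ge2$. On the cone $0\le x_1,\dots,x_n\le x_0$, put $b_i=\lfloor x_{i+1}/x_1\rfloor$ for $i<n$ and $b_n=\lfloor x_0/x_1\rfloor$. The algorithm and its transpose are
\begin{align*}
F(x_0,\dots,x_n)&=(x_1,\ x_2-b_1x_1,\ \dots,\ x_n-b_{n-1}x_1,\ x_0-b_nx_1),\\
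M_b^\top(a_0,\dots,a_n)&=(a_1+b_1a_2+\dots+b_{n-1}a_n+b_na_0,\ a_2,\ \dots,\ a_n,\ a_0).
\end{align*}
We use the classical fact that $f$ has an ergodic invariant probability measure equivalent to Lebesgue measure \cite{Sch}.

Let $O$ be defined by $a_i\le a_0$ for all $i$. Since $b_n\ge1$, the coordinate $a_0$ never decreases, and after $n$ steps the other coordinates are earlier values of it. So every orbit enters $O$ and stays there. In the charts $x_0=a_0=1$ we have $O=[0,1]^{2n}$ and $\langle x,a\rangle\ge1$, so $\omega(O)<\infty$.

\begin{theorem}\label{th:jp}
For the Jacobi--Perron algorithm on $d\ge3$ coordinates, $\omega(K)=0$. Hence there is no domain.
\end{theorem}

\begin{proof}
For $y_0=1$ we have $M_by=(b_n+y_n,1,b_1+y_1,\dots,b_{n-1}+y_{n-1})$. Whether this point lies in the cone, and how its coordinates are ordered, depend only on $b$ and on the order of $y_1,\dots,y_n$. By induction, the fibers of each $O_k$, and hence those of $K$, depend only on this order.

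Let $Z\subset[0,1]^n$ be the fiber of $K$ over the chamber $x_1<\dots<x_n$. Almost every orbit of $f$ visits this chamber and $\widetilde fK\subset K$, so it suffices to show that $Z$ is null.

If $1\le b_1<\dots<b_n$, then $M_by$ lies in this chamber for all $y$. By Lemma~\ref{lem:attractor}, the corresponding sets $M_b^\top Z$ are disjoint. In the chart where the last coordinate is $1$, the set $M_b^\top Z$ is the image of $Z$ under the volume-preserving map
\[
(a_1,\dots,a_n)\mapsto(a_1+b_1a_2+\dots+b_{n-1}a_n+b_n,\ a_2,\dots,a_n).
\]
If $b_n\le N$, it lies in $[0,nN+1]\times[0,1]^{n-1}$. Hence $\binom Nn\Leb(Z)\le nN+1$ for all $N$. Since $n\ge2$, we get $\Leb(Z)=0$.
\end{proof}

\begin{remark}
The same conclusion holds for an additive version, in which a step is carried out by single subtractions followed by the permutation of coordinates. If such a version had a domain $D$, its first return map to the image of the part of $D$ where the permutation is applied would be one-to-one, and would be the map $\widetilde f$ above.
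\end{remark}

\subsection{The Arnoux--Rauzy--Poincaré algorithm}

Here $d=3$. The algorithm \cite{BL} uses $A_i$ on the corners. On the part of $H$ where $x_i>x_j>x_k$, it uses the Poincaré matrix $P_{ijk}$, for which
\[
(x_i,x_j,x_k)\mapsto(x_i-x_j,\ x_j-x_k,\ x_k),\qquad(a_i,a_j,a_k)\mapsto(a_i,\ a_i+a_j,\ a_i+a_j+a_k).
\]
The image of this branch is $\{y_i<y_k\}$. We write $v_i=Ve_i$ for the vertices of $\Lambda^*$.

Say that $(x,a)$ is of \emph{type $ijk$} if $x_i<x_k$ and $a_k>a_i+a_j$. Let $O$ consist of the pairs with $a\in\Lambda^*$, and of the pairs of some type $ijk$ with $a_k\le a_i+2a_j$.

\begin{lemma}
The set $O$ satisfies the hypotheses of Lemma~\ref{lem:attractor}.
\end{lemma}

\begin{proof}
The matrices $A_l^\top$ preserve $\Lambda^*$. After a step $P_{ijk}$, either $a\in\Lambda^*$ or the pair is of type $ijk$. The pair then lies in $O$ if $a_k\le a_i+a_j$ held before the step.

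From a pair of type $ijk$, the next step is $A_j$, $A_k$, or some $P_{i'j'k'}$ with $k'\ne k$. The first preserves the type and the inequality $a_k\le a_i+2a_j$. The second brings $a$ into $\Lambda^*$. The third leads into $O$, because $a_{k'}\le a_k$. So $O$ is forward invariant, and an orbit enters it at the latest with its second Poincaré step. Almost every orbit has two such steps, since the set $R$ in the proof of Proposition~\ref{prop:tiling} is null.

Let $(x,a)\in O$ with $x,a\in\Delta$, and let $x_l$ be the largest coordinate of $x$. In all cases, the two coordinates of $a$ other than $a_l$ differ by at most $2a_l$. So $\langle x,a\rangle$ is at least a constant times $s=a_l+1-x_l$, and the part of $O$ where $s\le\varepsilon$ has volume $O(\varepsilon^4)$. Hence $\langle x,a\rangle^{-3}$ is integrable on $O$.
\end{proof}

\begin{lemma}\label{lem:radial}
Let $Z\subset\Lambda^*$ be a measurable cone of positive measure, stable under the $A_l^\top$. For almost every $\theta>0$, $Z$ meets the plane spanned by $v_1$ and $\theta v_2+v_3$ in a set of positive area.
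\end{lemma}

\begin{proof}
Let $\Theta$ be the set of such $\theta$. Use the chart $a=v_1+(y_1-1)v_2+(y_2-1)v_3$, in which $\theta(y)=(y_1-1)/(y_2-1)$. As $A_l^\top V=VA_l$, the maps $A_2^\top$ and $A_3^\top$ become $y\mapsto(y_1+y_2,y_2)$ and $y\mapsto(y_1,y_1+y_2)$. So $Z$ is stable under all nonnegative matrices of $SL(2,\Z)$. Fix a compact set $Z_1\subset Z$ of positive measure in this chart.

Let $\theta_0>0$ be irrational, with convergents $p_n/q_n$. Let $w_n\in SL(2,\Z)$ have columns $(p_n,q_n)$ and $(p_{n-1},q_{n-1})$, in the appropriate order. Put
\[
\Psi_n(y)=q_n\bigl(\theta(w_ny)-\theta_0\bigr)=\frac{(w_ny)_1-\theta_0(w_ny)_2+\theta_0-1}{((w_ny)_2-1)/q_n}.
\]
The linear form $(w_ny)_1-\theta_0(w_ny)_2$ tends to $0$. Along a subsequence, $(w_ny)_2/q_n$ tends to a nonzero linear form $\ell$ with nonnegative coefficients. So $\Psi_n$ tends to $(\theta_0-1)/\ell$ in $C^1$ on a compact rectangle containing $Z_1$. One partial derivative of this limit never vanishes.

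Therefore the images of $\Leb|_{Z_1}$ under these $\Psi_n$ have, for large $n$, uniformly bounded densities and supports. Since $w_nZ_1\subset Z$, Fubini's theorem shows that they are carried by $q_n(\Theta-\theta_0)$. So $\Theta$ has positive upper density at every irrational $\theta_0>0$. By Lebesgue's density theorem, its complement is null.
\end{proof}

\begin{theorem}\label{th:arp}
For the Arnoux--Rauzy--Poincaré algorithm, $\omega(K)=0$. Hence there is no domain.
\end{theorem}

\begin{proof}
The order of the coordinates of $y$ determines which preimages of $y$ exist and how their coordinates are ordered. It also determines the fiber of $O$, and hence $K_y$. Suppose that $\omega(K)>0$. By symmetry, the fiber $K_{123}$ over $\{x_1>x_2>x_3\}$ has positive measure.

Put $P=P_{123}$. For every $y$, the point $PA_3y$ is a second preimage of $y$ and lies in this chamber. So the cone
\[
Z=\bigcup_wA_w^\top A_3^\top P^\top K_{123}
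\]
lies in every fiber $K_y$. It is contained in $\Lambda^*$, has positive measure, and is stable under the $A_l^\top$. Applying Lemma~\ref{lem:attractor} to a point $y$ with $y_1<y_3$, we see that $A_1^\top Z\cap P^\top Z$ is null. Equivalently $Z\cap TZ$ is null, where $T=(A_1^\top)^{-1}P^\top$ is the map $a\mapsto(a_1,a_2,a_2+a_3)$.

Let $g=A_1^\top A_2^\top$ and $g'=TA_3^\top$, so that $gZ\subset Z$ and $g'Z\subset TZ$. The images of $v_1,v_2,v_3$ are the columns of
\[
gV=\begin{pmatrix}1&1&2\\2&1&3\\3&2&3\end{pmatrix},\qquad
g'V=\begin{pmatrix}1&2&1\\2&1&1\\3&2&1\end{pmatrix}.
\]
Both maps send $v_1$ to $p=(1,2,3)$. The first coordinates of $g^{-1}a$ and $g'^{-1}a$ are $\lambda(a)=2a_1-a_2$ and $\lambda'(a)=a_1+a_2-a_3$, and both forms vanish at $p$. Since $A_1^\top a=a+a_1v_1$, the cone $gZ$ is stable under $a\mapsto a+\lambda(a)p$, and $g'Z$ is stable under $a\mapsto a+\lambda'(a)p$.

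Both forms are positive at $g(\theta v_2+v_3)$ and at $g'(\theta v_2+v_3)$. The ratio $\lambda'/\lambda$ at these points is $2/(\theta+1)$ and $(\theta+1)/(3\theta+1)$, with ranges $(0,2)$ and $(\frac13,1)$. By Lemma~\ref{lem:radial}, for almost every $r\in(\frac13,1)$, both $gZ$ and $g'Z$ meet the line $\{\lambda=1,\lambda'=r\}$ in sets of positive length.

This line is parallel to $p$, and the two sets are stable under translation by $p$ and by $rp$ respectively. If $r$ is irrational, $\N-r\N$ is dense in $\R$, so they intersect in a set of positive length. By Fubini's theorem $gZ\cap g'Z$ has positive measure, which is a contradiction.
\end{proof}

\begin{remark}
The fibers of $O_n$ are finite unions of polygons, so the closures of the fibers of $K$ are also null. The fractal sets drawn in \cite{AL} for this algorithm therefore have area zero and contain no open ball.
\end{remark}

\section{Additional remarks}\label{sec:remarks}

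\subsection{Full branches}

The algorithm of Theorem~\ref{th:finite} is not canonical, and its branches need not all be full. For $d=3$ and $d=4$, finitely many full branches give the density $\prod_i(1-x_i)^{-1}$. We do not know whether this is possible for $d\ge5$.

\subsection{Rate of convergence}

As is already the case for $d=3$, our matrices are not unimodular. We have shown that cylinders shrink to points, but we make no claim about strong convergence, which is proved for $d=3$ in \cite{ILT}.

\subsection{The fractal domains}

Theorems~\ref{th:jp} and~\ref{th:arp} show that the Gauss measures of these two algorithms cannot be obtained by integrating Lebesgue measure over a domain for $\widetilde f$. They do not rule out a closed formula of another kind, and they leave open the Hausdorff dimension of the fibers of $K$.

\end{document}
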